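\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[0]{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\Ball}{\mathbf{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dang}{\mathrm{d}_{\measuredangle}}
\newcommand{\Ncov}[1][\delta]{\mathcal{N}_{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Supp}{Supp}

\title{A short proof of the discretized projection theorem in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

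\begin{document}

\begin{abstract}
We give a short proof of He's discretized projection theorem in all dimensions and ranks. The only substantial result quoted is the Balog--Szemer\'edi--Gowers theorem. In particular, we assume neither Bourgain's rank one theorem nor any sum-product estimate.
\end{abstract}

\maketitle

\section{Introduction}

A subset of $\R^n$ which has dimension $\alpha$ at a given scale has dimension at least $\frac mn\alpha$ in projection to some coordinate $m$-plane. Discretized projection theorems improve this bound by a definite amount, for nearly all planes in a family which is only assumed to be weakly spread out. Such a theorem was proved by Bourgain~\cite{Bourgain} for $m=1$ and by He~\cite{He} for every $m$. O'Regan, Shmerkin and Wang~\cite{OSW} recently found a short proof in the plane. The aim of this paper is to give one in the general case.

\subsection{Statement of the main result}
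We write $\Ball(x,\rho)$ for a closed ball, $\Ncov(A)$ for the least number of $\delta$-balls covering $A$, and $\pi_V$ for the orthogonal projection onto a subspace $V$. The Grassmannian of $m$-planes is $\Gr(\R^n,m)$. For two subspaces $V,W$ of $\R^n$, put
\[\dang(V,W)=\norm{\mathbf v\wedge\mathbf w},\]
where $\mathbf v$ and $\mathbf w$ are the wedge products of orthonormal bases of $V$ and $W$.

\begin{thm}[{He~\cite[Theorem 1]{He}}]\label{thm:main}
For all integers $0<m<n$ and all reals $0<\alpha<n$ and $\kappa>0$, there is $\epsilon>0$ with the following property for every small enough $\delta>0$. Suppose that $A\subset\Ball(0,1)\subset\R^n$ and a probability measure $\mu$ on $\Gr(\R^n,m)$ satisfy
\begin{gather}
\Ncov(A)\geq\delta^{-\alpha+\epsilon},\label{eq:size}\\
\Ncov(A\cap\Ball(x,\rho))\leq\delta^{-\epsilon}\rho^\kappa\Ncov(A),\label{eq:ncA}\\
\mu\{V\mid\dang(V,W)\leq\rho\}\leq\delta^{-\epsilon}\rho^\kappa\label{eq:ncmu}
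\end{gather}
for all $\rho\geq\delta$, $x\in\R^n$ and $W\in\Gr(\R^n,n-m)$. Then, for all $V$ in a set of $\mu$-measure at least $1-\delta^\epsilon$, every $A'\subset A$ with $\Ncov(A')\geq\delta^\epsilon\Ncov(A)$ satisfies
\[\Ncov(\pi_V(A'))\geq\delta^{-\frac mn\alpha-\epsilon}.\]
\end{thm}

The consequences for Hausdorff dimension are derived from this statement in \cite[\S5]{He} and will not be repeated.

\subsection{Earlier work}
To our knowledge, He's is the only previous proof of Theorem~\ref{thm:main} in full generality. It reduces to the case $n=2m$ by three different inductive steps, and uses separate non-concentration estimates for projections and slices of $A$. The case $n=2m$ rests on the sum-product theorem for linear actions of \cite{HeSP}. That theorem is proved using a sum-product estimate of Bourgain and Gamburd in $\mathbb C^n$~\cite{BG}, a quantitative escape from subvarieties and an effective Wedderburn theorem. None of these is needed here.

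The proof closest to ours is the planar one in \cite{OSW}, which discretizes the solution of the ring problem by Edgar and Miller~\cite{EM}. O'Regan~\cite{OR} has given a simple proof for the maps $(a,b)\mapsto a+xb$ over normed division algebras, using also the method of Guth, Katz and Zahl~\cite{GKZ}. In another direction, Cohen, Shmerkin, Wang and Zakharov~\cite{CSWZ} obtain the optimal exponent under a stronger, local, assumption on $\mu$.

\subsection{Strategy of the proof}\label{ss:strategy}
Fix $m,n,\alpha,\kappa$. Decreasing $\kappa$ weakens the assumptions, so we take $\kappa\leq1$. We write $a\lesssim b$ for $a\leq\delta^{-C\epsilon}b$, and $a\approx b$ for $a\lesssim b\lesssim a$. For sets, $X\prec Y$ means that $X$ is covered by $\lesssim1$ translates of $Y$. The constant $C$, like the constants in $O(\cdot)$, may depend on the fixed parameters and on the constants implicit in the hypotheses of the statement at hand. It never depends on $\epsilon$, $\delta$, $A$ or $\mu$. All statements are for $\epsilon$ small in terms of these constants, and then for $\delta$ small enough. Each will be applied a number of times bounded in terms of $n,\alpha,\kappa$, so only finitely many constants occur.

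Lebesgue measure is denoted by $\abs{\,\cdot\,}$. An \emph{approximate group} is a nonempty bounded open set $H\subset\R^d$ with $H=-H$ and $H+H\prec H$. Given such a set, we call $T\subset\End(\R^d)$ \emph{tame} if
\[\norm r\lesssim1\quad\text{and}\quad rH\prec H,\qquad\text{uniformly in }r\in T.\]
The first step turns a counterexample into a small approximate group with many tame matrices. Put
\[d=\gcd(m,n),\qquad c=d\Bigl(1-\frac\alpha n\Bigr)>0.\]

\begin{prop}\label{pr:reduction}
Suppose that $A$ and $\mu$ satisfy the assumptions of Theorem~\ref{thm:main} but not its conclusion. Then there are an approximate group $H\subset\R^d$ and a probability measure $\nu$ on $\End(\R^d)$ with the following properties.
\begin{enumerate}
\item\label{it:thick} $\Ball(0,\delta)\prec H\subset\Ball(0,\delta^{-O(\epsilon)})$.
\item\label{it:nu} The measure $\nu$ is carried by a tame set. For all $\rho\geq\delta$, $t\in\R$, $b\in\End(\R^d)$ and unit vectors $e,\xi\in\R^d$,
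\begin{align}
\nu\{s\mid\abs{\langle\xi,se\rangle-t}\leq\rho\}&\lesssim\rho^\kappa,\label{eq:coef}\\
\nu\{s\mid\abs{\det(s-b)}\leq\rho\}&\lesssim\rho^\kappa.\label{eq:det}
\end{align}
\item\label{it:small} $\abs H\lesssim\delta^c$, and $\Ncov[\rho](H)\gtrsim\rho^{-\kappa/n}$ for all $\rho\geq\delta$.
\end{enumerate}
\end{prop}

As in \cite{He}, we take sums and intersections of exceptional subspaces and then, following \cite{Bourgain}, apply the Balog--Szemer\'edi--Gowers theorem. However, we keep the ambient space fixed and let the rank run through the multiples of $m$ modulo $n$. Only boundedly many subspaces are used for this, so no measure has to be carried through an induction.

The main step is the following.

\begin{prop}\label{pr:orbit}
Assume \ref{it:thick} and \ref{it:nu}. For every unit vector $e\in\R^d$ there is a tame set $T$ such that $\Ball(0,1)\subset Te$.
\end{prop}

We first fill the ball by $v_1Te+\dots+v_NTe$ with real coefficients $v_i$, and then remove these coefficients one at a time. This is the scheme of \cite{EM,OSW}. Two points, which we believe are new, make it work for matrices. First, we follow the orbit of one vector, so we never have to identify the algebra generated by $T$. Second, to remove $v_1$ we need a relation $\sum v_ir_ie=0$ in which $r_1$ is invertible. We find it by showing that the identity is an average of first coordinates of relations.

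A Fubini argument then makes tame sets grow. An argument of this kind also concludes the proof of the theorem on linear actions in \cite{HeSP}.

\begin{prop}\label{pr:growth}
Assume \ref{it:thick}--\ref{it:small}. For every nonempty open tame set $T$ there is an open tame set $T'$ with $\abs{T'}\gtrsim\delta^{-c}\abs T$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the conclusion fails, and take $H$ and $\nu$ from Proposition~\ref{pr:reduction}. By \ref{it:thick}, the open ball of radius $\delta$ about $0$ in $\End(\R^d)$ is tame. It has volume $\approx\delta^{d^2}$. Applying Proposition~\ref{pr:growth} $\lceil(d^2+1)/c\rceil$ times gives an open tame set of volume $\gtrsim\delta^{-1}$. But tame sets have volume $\lesssim1$. This is a contradiction if $\epsilon$ is small enough.
\end{proof}

\section{Preliminaries}

\subsection{Notation and basic definitions}
All norms are Euclidean; on $\End(\R^d)$ this means the Hilbert--Schmidt norm. Subsets of a subspace, such as $\pi_V(X)$, are measured with the Lebesgue measure of that subspace. We write $H^k$ for a Cartesian power. The relation $\prec$ is transitive, and is preserved by linear maps, sums and Cartesian products.

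Let $X$ be a nonempty bounded open set and $\pi$ an orthogonal projection. The \emph{$\pi$-popular part} of $X$ is the union of those fibers of $\pi|_X$ whose measure exceeds $\abs X/(2\abs{\pi(X)})$. It is open, since the measure of a fiber is lower semicontinuous. By Fubini's theorem its volume is at least $\abs X/2$.

\subsection{Transversality on the Grassmannian}
The quantity $\dang(V,W)$ lies in $[0,1]$ and can only decrease when $W$ is enlarged. If $V\cap W=\{0\}$, it is the Jacobian of the addition map $V\times W\to V+W$. Computing $\norm{\mathbf u\wedge\mathbf v\wedge\mathbf w}$ in two ways gives
\begin{equation}\label{eq:assoc}
\dang(U,V)\,\dang(U+V,W)=\dang(V,W)\,\dang(U,V+W).
\end{equation}
If $\dim V=\dim W$, then
\begin{equation}\label{eq:perp}
\dang(V,W^\perp)=\dang(V^\perp,W)=\abs{\langle\mathbf v,\mathbf w\rangle}=\abs{\det(\pi_V|_W)}.
\end{equation}

The second part of the next lemma is a volume version of the submodular inequality for covering numbers; compare \cite[Lemma 7.10]{BHZ}.

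\begin{lemm}\label{lm:submod}
Let $X\subset\R^n$ be nonempty, bounded and open, and let $U,V$ be subspaces.
\begin{enumerate}[label=(\alph*)]
\item If $U\cap V=\{0\}$, then $\dang(U,V)\abs{\pi_{U+V}(X)}\leq\abs{\pi_U(X)}\,\abs{\pi_V(X)}$.
\item If $U+V=\R^n$, then there is an open $X'\subset X$ with $\abs{X'}\geq\abs X/4$ and
\[\dang(U^\perp,V^\perp)\,\abs X\,\abs{\pi_{U\cap V}(X')}\leq8\abs{\pi_U(X)}\,\abs{\pi_V(X)}.\]
\end{enumerate}
\end{lemm}

\begin{proof}
(a) The map $(\pi_U,\pi_V)\colon U+V\to U\times V$ is adjoint to addition, so its Jacobian is $\dang(U,V)$. It sends $\pi_{U+V}(X)$ into $\pi_U(X)\times\pi_V(X)$.

(b) Let $X_1$ be the $\pi_U$-popular part of $X$, and $X'$ the $\pi_V$-popular part of $X_1$. For $x\in X'$, the pairs $(y,z)\in V^\perp\times U^\perp$ with $x+y\in X_1$ and $x+y+z\in X$ form a set of measure at least
\[M=\frac{\abs X}{4\abs{\pi_V(X)}}\cdot\frac{\abs X}{2\abs{\pi_U(X)}}.\]
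Since $V^\perp\oplus U^\perp=(U\cap V)^\perp$, the fiber of $\pi_{U\cap V}|_X$ through $x$ has measure at least $\dang(U^\perp,V^\perp)M$. Integrate over $\pi_{U\cap V}(X')$.
\end{proof}

\subsection{Additive combinatorial tools}
The following facts are standard. The first is Ruzsa's covering lemma and the second is a form of his triangle inequality.

\begin{lemm}\label{lm:ruzsa}
Let $Y,Z\subset\R^k$ be nonempty and bounded, with $Y$ open.
\begin{enumerate}[label=(\alph*)]
\item If $\abs{Y+Z}\lesssim\abs Y$, then $Z\prec Y-Y$.
\item If $Z$ is open and $f$ is a linear surjection from $\R^k$ onto a Euclidean space, then $\abs{f(Z)}\,\abs Y\leq\abs{f(Y)}\,\abs{Y+Z}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) A maximal family of disjoint translates $z+Y$, $z\in Z$, has at most $\abs{Y+Z}/\abs Y$ members, and the corresponding sets $z+Y-Y$ cover $Z$.

(b) Normalize Lebesgue measure on the fibers of $f$ so that Fubini's formula holds. Some fiber $F$ of $f|_Y$ has measure at least $\abs Y/\abs{f(Y)}$. Above each point of $f(F)+f(Z)$, the set $Y+Z$ contains a translate of $F$.
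\end{proof}

\begin{thm}[Balog--Szemer\'edi--Gowers]\label{thm:BSG}
Let $K\geq2$. Let $B,B'\subset\R^d$ be nonempty bounded open sets and let $\Gamma\subset B\times B'$ be open, with
\[\abs\Gamma\geq K^{-1}\abs B\abs{B'},\qquad\abs{\{b+b'\mid(b,b')\in\Gamma\}}\leq K\abs B^{1/2}\abs{B'}^{1/2}.\]
Then there are a bounded open set $H=-H$ and a point $z$ such that $H+H$ is covered by $K^{O(1)}$ translates of $H$, and
\[\abs H\leq K^{O(1)}\abs B^{1/2}\abs{B'}^{1/2},\qquad\abs{B\cap(H+z)}\geq K^{-O(1)}\abs B.\]
\end{thm}

For Lebesgue measure this is \cite[Theorems 5.2 and 4.6]{Tao}. The energy hypothesis there follows from ours by the Cauchy--Schwarz inequality.

\section{Technical lemmata}
In this section $H$ and $\nu$ satisfy \ref{it:thick} and \ref{it:nu} of Proposition~\ref{pr:reduction}, and $e\in\R^d$ is a unit vector. We call a matrix $r$ tame if $\{r\}$ is.

\subsection{Operations on tame sets}

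\begin{lemm}\label{lm:tame}
The identity $I$ and the ball $\Ball(0,\delta)\subset\End(\R^d)$ are tame. If $T$ and $T'$ are tame, so are $T\cup T'$, $T\pm T'$, $TT'$ and the $\delta$-neighborhood of $T$. If $r$ is tame and $\abs{\det r}\gtrsim1$, then $r^{-1}$ is tame.
\end{lemm}

\begin{proof}
If $\norm r\leq\delta$, then $rH\subset\Ball(0,\delta^{1-O(\epsilon)})\prec\Ball(0,\delta)\prec H$. For tame $r,r'$ we have
\[(r\pm r')H\subset rH+r'H\prec H+H\prec H,\qquad rr'H\prec rH\prec H.\]
If moreover $\abs{\det r}\gtrsim1$, then $\norm{r^{-1}}\lesssim1$ by Cramer's rule, and $\abs{rH+H}\lesssim\abs H\lesssim\abs{rH}$. Lemma~\ref{lm:ruzsa}(a) gives $H\prec r(H-H)\prec rH$, that is, $r^{-1}H\prec H$.
\end{proof}

\subsection{Combinations with real coefficients}
With free real coefficients, a ball can be filled by averaging a Fourier transform, as in Kaufman's proof of Marstrand's theorem~\cite{Kaufman}.

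\begin{lemm}\label{lm:fill}
Let $N=\lceil2(d+2)/\kappa\rceil$. There are $v_1,\dots,v_N\in(0,1]$ and a tame set $T$ such that
\begin{equation}\label{eq:fill}
\Ball(0,1)\subset v_1Te+\dots+v_NTe.
\end{equation}
\end{lemm}

\begin{proof}
The set $S=\Supp(\nu)+\Ball(0,\delta)$ is compact and tame. Let $s$ have law $\nu$, let $w$ be independent of $s$ and uniform in the unit ball of $\End(\R^d)$, and put $z=(s+\delta w)e\in Se$. For every unit vector $\xi$ and every $t$,
\begin{equation}\label{eq:allscales}
\PP\bigl[\abs{\langle\xi,z\rangle-t}\leq\rho\bigr]\lesssim\rho^\kappa\qquad\text{for all }\rho>0.
\end{equation}
For $\rho\geq\delta$ this follows from \eqref{eq:coef}. For $\rho<\delta$, the event forces $\abs{\langle\xi,se\rangle-t}\leq2\delta$. Given $s$, it has probability $O(\rho/\delta)$, because $\langle\xi,we\rangle$ has a bounded density. Its probability is therefore $\lesssim\delta^\kappa\rho/\delta\leq\rho^\kappa$.

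Let $y$ be the difference of two independent copies of $z$. It also satisfies \eqref{eq:allscales}, and its characteristic function $\varphi(\xi)=\EE\cos\langle\xi,y\rangle$ is nonnegative. For $\norm\xi\geq1$,
\[\int_0^1\varphi(v\xi)\dd v=\EE\,\frac{\sin\langle\xi,y\rangle}{\langle\xi,y\rangle}\leq\PP\bigl[\abs{\langle\xi,y\rangle}\leq\norm\xi^{1/2}\bigr]+\norm\xi^{-1/2}\lesssim\norm\xi^{-\kappa/2}.\]
By Fubini's theorem and the choice of $N$, there are $v_1,\dots,v_N\in(0,1]$ with
\[\int_{\R^d}(1+\norm\xi)\,\varphi(v_1\xi)\cdots\varphi(v_N\xi)\dd\xi\lesssim1.\]
Take independent copies $y_i$ of $y$. By Fourier inversion, $\sum v_iy_i$ has a density $g$ with Lipschitz constant $\lesssim1$ and with maximum at $0$. Since $g$ has integral $1$ and is supported in a ball of radius $\lesssim1$, we have $g(0)\gtrsim1$. So $g$ is positive on $\Ball(0,\rho)$ for some $\rho\gtrsim1$, and
\[\Ball(0,\rho)\subset v_1(S-S)e+\dots+v_N(S-S)e.\]

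It remains to enlarge the ball. Cover $\Supp(\nu)$ by $\lesssim1$ balls of radius $\rho$ centered in $\Supp(\nu)$. One of them, with center $b$, has $\nu$-measure $\gtrsim1$. By \eqref{eq:det} it contains some $s\in\Supp(\nu)$ with $\abs{\det(s-b)}\gtrsim1$. Then $u=s-b$ has a tame inverse and maps $\Ball(0,1)$ into $\Ball(0,\rho)$. Take $T=u^{-1}(S-S)$.
\end{proof}

\subsection{Elimination of a coefficient}

\begin{lemm}\label{lm:elim}
Suppose that \eqref{eq:fill} holds with $T$ tame, $2\leq N=O(1)$ and $0<v_1\leq\dots\leq v_N\leq1$. Then there is a tame set $T'$ such that
\[\Ball(0,1)\subset v_2T'e+\dots+v_NT'e.\]
\end{lemm}

The idea is to follow the binary expansion of $v_1/v_2$; each digit yields a relation. The telescoping sum below is the one Hyers used for approximately additive maps~\cite{Hyers}. Binary expansions play a related role in \cite{GKZ}.

\begin{proof}
We may assume that $0,I\in T$. For $r=(r_1,\dots,r_N)\in\End(\R^d)^N$ write $L(r)=\sum_iv_ir_ie$. Let $\theta_0=v_1/v_2$. For $j\geq0$, choose $\beta_j\in\{0,1\}$ so that $\theta_{j+1}=2\theta_j-\beta_j\in[0,1]$. By \eqref{eq:fill} there are $r^{(j)}\in T^N$ with
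\[L(r^{(j)})=\theta_jv_2e,\]
and we may take $r^{(0)}=(I,0,\dots,0)$. The tuples
\[z^{(j)}=2r^{(j)}-r^{(j+1)}-\beta_j(0,I,0,\dots,0)\]
satisfy $L(z^{(j)})=0$, and all their entries lie in one tame set. Since $T$ is bounded, their first entries telescope:
\begin{equation}\label{eq:average}
\sum_{j\geq0}2^{-j-1}z^{(j)}_1=\sum_{j\geq0}\bigl(2^{-j}r^{(j)}_1-2^{-j-1}r^{(j+1)}_1\bigr)=I.
\end{equation}

Draw $d$ tuples independently, each equal to $z^{(j)}$ with probability $2^{-j-1}$, and let $M_1,\dots,M_d$ be their first entries. With $(e_k)$ the standard basis of $\R^d$, expansion by columns and inclusion--exclusion give
\[\sum_{J\subset\{1,\dots,d\}}(-1)^{d-\#J}\det\Bigl(\sum_{k\in J}M_k\Bigr)=\sum_{\sigma\in\mathfrak S_d}\det(M_{\sigma(1)}e_1,\dots,M_{\sigma(d)}e_d).\]
By independence and \eqref{eq:average}, the right side has expectation $d!$. So for some draw, one of the determinants on the left has absolute value at least $d!/2^d\geq1/2$. Summing the corresponding tuples, we obtain $r$ with tame entries such that
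\[L(r)=0\quad\text{and}\quad\abs{\det r_1}\geq\tfrac12.\]

For $t_1,\dots,t_N\in T$, subtracting $t_1r_1^{-1}L(r)=0$ gives
\[\sum_{i=1}^Nv_it_ie=\sum_{i=2}^Nv_i\bigl(t_i-t_1r_1^{-1}r_i\bigr)e.\]
We can thus take $T'=T-Tr_1^{-1}\{r_2,\dots,r_N\}$, which is tame by Lemma~\ref{lm:tame}.
\end{proof}

\section{Proof of the main result}
We first deduce Propositions~\ref{pr:orbit} and~\ref{pr:growth} from the previous section. The remaining subsections prove Proposition~\ref{pr:reduction}.

\subsection{Growth of tame sets}

\begin{proof}[Proof of Proposition~\ref{pr:orbit}]
Apply Lemma~\ref{lm:fill}, order the coefficients, and apply Lemma~\ref{lm:elim} $N-1$ times. This gives a tame set $T$ with $\Ball(0,1)\subset v_NTe$. As $v_N\leq1$, also $\Ball(0,1)\subset Te$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:growth}]
Let $K\lesssim1$ be an integer such that, for each $r\in T$, the set $rH$ is covered by $K$ translates of $H$. By \ref{it:small}, $H$ contains points $x_0,\dots,x_K$ at mutual distances $\gtrsim1$. For each $r\in T$, two of the points $rx_i$ lie in the same translate of $H$. Hence there is one difference $x=x_i-x_j$, with $i\neq j$, for which the open set
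\[Y=\{r\in T\mid rx\in H-H\}\]
has volume at least $\abs T/(K+1)^2$. Proposition~\ref{pr:orbit} and Lemma~\ref{lm:tame} provide an open tame set $Z$ with $Zx\supset\Ball(0,\norm x)$. Now Lemma~\ref{lm:ruzsa}(b), for the map $r\mapsto rx$, gives
\[\abs{Y+Z}\geq\frac{\abs{Zx}}{\abs{Yx}}\,\abs Y\gtrsim\frac{\abs T}{\abs{H-H}}\gtrsim\delta^{-c}\abs T.\]
Take $T'=Y+Z$.
\end{proof}

\subsection{Passage to volumes}
From now on, $A$ and $\mu$ are as in Proposition~\ref{pr:reduction}. Put $\tau=\delta^{1-\alpha/n}$, so that $\tau^d=\delta^c$. Let $\Omega$ be the union of the disjoint open balls of radius $\delta/2$ centered at the points of a maximal $\delta$-separated subset of $A$. By \eqref{eq:size} and \eqref{eq:ncA}, for all $x$ and all $\rho\geq\delta$,
\begin{equation}\label{eq:Omega}
\abs\Omega\gtrsim\tau^n,\qquad\abs{\Omega+\Ball(0,\delta)}\lesssim\abs\Omega,\qquad\abs{\Omega\cap\Ball(x,\rho)}\lesssim\rho^\kappa\abs\Omega.
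\end{equation}
Let $\EC$ be the set of $V\in\Gr(\R^n,m)$ for which some union $\Omega_V$ of these balls satisfies
\begin{equation}\label{eq:OmegaV}
\abs{\Omega_V}\geq\delta^{2\epsilon}\abs\Omega\quad\text{and}\quad\abs{\pi_V(\Omega_V)}\leq\delta^{-2\epsilon}\tau^m.
\end{equation}
There are finitely many such unions, and the volume of the projection of each is lower semicontinuous in $V$. So $\EC$ is Borel and $\Omega_V$ can be chosen measurably. If the conclusion of Theorem~\ref{thm:main} fails for a pair $(V,A')$, the balls whose centers lie within $\delta$ of $A'$ show that $V\in\EC$. Therefore $\mu(\EC)>\delta^\epsilon$.

Let $\Omega_0$ be the open set of points $x$ with $\mu\{V\in\EC\mid x\in\Omega_V\}\geq\delta^{3\epsilon}/2$. Since $\int_\EC\abs{\Omega_V}\dd\mu\geq\delta^{3\epsilon}\abs\Omega$, Fubini's theorem gives $\abs{\Omega_0}\geq\delta^{3\epsilon}\abs\Omega/2$. Call a set $X$ \emph{large} if it is an open subset of $\Omega_0$ and $\abs X\gtrsim\abs\Omega$. Thus $\Omega_0$ is large.

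\begin{lemm}\label{lm:many}
For every large $X$ there is a Borel set $\DC\subset\EC$ with $\mu(\DC)\gtrsim1$ such that $X\cap\Omega_V$ is large for all $V\in\DC$.
\end{lemm}

\begin{proof}
We have $\int_\EC\abs{X\cap\Omega_V}\dd\mu\geq\delta^{3\epsilon}\abs X/2$, and the integrand is at most $\abs X$. So it is at least $\delta^{3\epsilon}\abs X/4$ on a set of measure at least $\delta^{3\epsilon}/4$.
\end{proof}

\subsection{Projection to sums and intersections of subspaces}
Call an integer $0<k<n$ \emph{thin} if the following holds. For every large $X$ and all subspaces $W_1,\dots,W_n$ of dimension at most $n-k$, there are $V\in\Gr(\R^n,k)$ and a large $X'\subset X$ with
\[\abs{\pi_V(X')}\lesssim\tau^k\quad\text{and}\quad\dang(V,W_j)\gtrsim1\text{ for all }j.\]
It is enough to check this when $\dim W_j=n-k$. By \eqref{eq:perp}, we get an equivalent definition by asking instead that $\dang(V^\perp,W_j)\gtrsim1$ for given subspaces $W_j$ of dimension at most $k$, or exactly $k$.

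\begin{lemm}\label{lm:thin}
The integer $d=\gcd(m,n)$ is thin.
\end{lemm}

\begin{proof}
First, $m$ is thin. Indeed, if $C$ is large enough, \eqref{eq:ncmu} shows that the $n$ sets $\{V\mid\dang(V,W_j)\leq\delta^{C\epsilon}\}$ cannot cover the set $\DC$ of Lemma~\ref{lm:many}. Take $V\in\DC$ outside them and $X'=X\cap\Omega_V$. Now let $k$ be thin and let $X$ be large.

If $k+m<n$, then $k+m$ is thin. Given $W_j$ of dimension $n-k-m$, choose successively $V\in\Gr(\R^n,m)$ and $U\in\Gr(\R^n,k)$, with large sets $X\supset X_1\supset X_2$, such that
\[\abs{\pi_V(X_1)}\lesssim\tau^m,\quad\abs{\pi_U(X_2)}\lesssim\tau^k,\quad\dang(V,W_j)\gtrsim1,\quad\dang(U,V+W_j)\gtrsim1.\]
By \eqref{eq:assoc}, both $\dang(U,V)$ and $\dang(U+V,W_j)$ are $\gtrsim1$. Lemma~\ref{lm:submod}(a) gives $\abs{\pi_{U+V}(X_2)}\lesssim\tau^{k+m}$.

If $k+m>n$, then $k+m-n$ is thin. Given $W_j$ of dimension $k+m-n$, choose $V,U,X_1,X_2$ with the same bounds on the projections, but now with
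\[\dang(V^\perp,W_j)\gtrsim1,\qquad\dang(U^\perp,V^\perp+W_j)\gtrsim1.\]
By \eqref{eq:assoc}, both $\dang(U^\perp,V^\perp)$ and $\dang((U\cap V)^\perp,W_j)$ are $\gtrsim1$. Since $\abs{X_2}\gtrsim\tau^n$, Lemma~\ref{lm:submod}(b) gives a large $X'\subset X_2$ with $\abs{\pi_{U\cap V}(X')}\lesssim\tau^{k+m-n}$.

Hence the residues of $m,2m,\dots,(\frac nd-1)m$ modulo $n$ are all thin. One of them is $d$.
\end{proof}

\subsection{Construction of the approximate group}
Write $n=qd$, so $q\geq2$. Use Lemma~\ref{lm:thin} $q+1$ times, passing to a smaller large set each time. We obtain $V_1,\dots,V_q$ and then $V_0$ in $\Gr(\R^n,d)$, together with a large set $X$, such that $\abs{\pi_{V_i}(X)}\lesssim\tau^d$ for $0\leq i\leq q$, and for $1\leq i\leq q$,
\[\dang(V_i,V_1+\dots+V_{i-1})\gtrsim1,\qquad\dang(V_0,W_i)\gtrsim1,\quad\text{where }W_i=\sum_{1\leq j\leq q,\ j\neq i}V_j.\]
The first bounds show that $(\pi_{V_1},\dots,\pi_{V_q})$ has Jacobian $\gtrsim1$, hence an inverse of norm $\lesssim1$. So $\pi_{V_0}=\sum_{i=1}^qa_i\pi_{V_i}$ with linear maps $a_i\colon V_i\to V_0$ of norm $\lesssim1$. On $W_i^\perp$ this identity reads $\pi_{V_0}=a_i\pi_{V_i}$, so $\abs{\det a_i}\geq\dang(V_0,W_i)\gtrsim1$ by \eqref{eq:perp}. Identify $V_0$ with $\R^d$. The map
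\[\Phi=(a_1\pi_{V_1},\dots,a_q\pi_{V_q})\colon\R^n\to(\R^d)^q=\R^n\]
then satisfies $\norm\Phi+\norm{\Phi^{-1}}\lesssim1$.

From now on we replace $\Omega$ and its subsets by their images under $\Phi$, and $\pi_V$ by $p_V=\pi_V\Phi^{-1}$. The estimates \eqref{eq:Omega} and Lemma~\ref{lm:many} remain valid, and $\abs{p_V(\Omega_V)}\lesssim\tau^m$ for $V\in\EC$. By \eqref{eq:perp}, the assumption \eqref{eq:ncmu} gives
\begin{equation}\label{eq:ncp}
\mu\{V\mid\abs{\det(p_Vw_1,\dots,p_Vw_m)}\leq\rho\}\lesssim\rho^\kappa
\end{equation}
whenever $\rho\geq\delta$ and $\norm{w_1\wedge\dots\wedge w_m}\geq1$. In the new coordinates, there are bounded open sets $B_0,\dots,B_q\subset\R^d$ of volume $\lesssim\tau^d$ such that every $x=(x_1,\dots,x_q)\in X$ satisfies
\[x_i\in B_i\quad(1\leq i\leq q),\qquad\Sigma(x):=x_1+\dots+x_q\in B_0.\]
In particular $\abs X\lesssim\tau^n$, so all large sets have volume $\approx\tau^n$.

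\begin{lemm}\label{lm:group}
After replacing $X$ by a large subset, there is an approximate group $H\subset\R^d$ with $0\in H$, $\abs H\approx\tau^d$ and $X\prec H^q$, which satisfies \ref{it:thick} and \ref{it:small} of Proposition~\ref{pr:reduction}.
\end{lemm}

\begin{proof}
Fix $1\leq i\leq q$. Let $X_1$ be the popular part of $X$ for the projection $x\mapsto x_i$, and let $B$ be its image. Each point of $B$ has a fiber of measure $\gtrsim\tau^{n-d}$ in $X$. Pick $j\neq i$ in $\{1,\dots,q\}$. The coordinates other than $x_i,x_j$ range over a set of volume $\lesssim\tau^{n-2d}$. We can therefore fix them so that the slice $\Gamma\subset B\times B_j$ of $X_1$ has volume $\gtrsim\tau^{2d}$. This forces $\abs B\approx\abs{B_j}\approx\tau^d$, and the sums along $\Gamma$ lie in a translate of $B_0$. Theorem~\ref{thm:BSG} gives an approximate group $H_i$ and a point $z_i$ with
\[\abs{H_i}\lesssim\tau^d,\qquad\abs{B\cap(H_i+z_i)}\gtrsim\tau^d.\]
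So $\{x\in X\mid x_i\in H_i+z_i\}$ is large, and we replace $X$ by it.

After doing this for $i=1,\dots,q$, the set $X$ lies in a translate of the approximate group $G=H_1\times\dots\times H_q$, whose volume is $\approx\tau^n$. By Lemma~\ref{lm:ruzsa}(b),
\[\abs{\Sigma(G+G)}\leq\abs{\Sigma(X)}\,\frac{\abs{X+G+G}}{\abs X}\lesssim\tau^d.\]
Let $Y\subset H_1+z_1$ be the image of $X$ under $x\mapsto x_1$, so that $\abs Y\approx\tau^d$. Put
\[H=Y-Y\subset\Ball(0,\delta^{-O(\epsilon)}).\]
Each $Y+H_i$ lies in a translate of $\Sigma(G+G)$, so $H_i\prec H$ by Lemma~\ref{lm:ruzsa}(a). Conversely, $H\subset H_1+H_1\prec H_1$. Hence $H$ is an approximate group of volume $\approx\tau^d=\delta^c$, and $X\prec H^q$.

By \eqref{eq:Omega} we have $\abs{X+\Ball(0,\delta)}\lesssim\abs X$, so $\Ball(0,\delta)\prec X-X$. Projecting to the first factor gives $\Ball(0,\delta)\prec H$. Finally, \eqref{eq:Omega} gives $\Ncov[\rho](H)^q\gtrsim\Ncov[\rho](X)\gtrsim\rho^{-\kappa}$ for $\rho\geq\delta$, and $q\leq n$.
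\end{proof}

\subsection{Construction of the measure}
We now return to the original $m$-planes. Each exceptional one will supply a tame matrix.

\begin{proof}[Proof of Proposition~\ref{pr:reduction}]
Take $X$ and $H$ from Lemma~\ref{lm:group}, and then $\DC$ from Lemma~\ref{lm:many}. It remains to construct $\nu$. For $V\in\DC$, Lemma~\ref{lm:ruzsa}(b) with $Y=X\cap\Omega_V$ gives
\begin{equation}\label{eq:projH}
\abs{p_V(H^q)}\leq\abs{p_V(\Omega_V)}\,\frac{\abs{X+H^q}}{\abs{X\cap\Omega_V}}\lesssim\tau^m.
\end{equation}
Write $m=ld$ and $\R^n=\R^m\times\R^{n-m}$, and let $J_V$ be the restriction of $p_V$ to $\R^m$. By \eqref{eq:ncp}, after discarding at most half of the mass of $\DC$, we have $\abs{\det J_V}\approx1$ for all $V\in\DC$. Then
\[J_V^{-1}p_V(x',x'')=x'+g_Vx''\]
for a matrix $g_V$ of norm $\lesssim1$ which depends continuously on $V$. By \eqref{eq:projH},
\[\abs{H^l+g_VH^{q-l}}\lesssim\tau^m\lesssim\abs{H^l}.\]
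So $g_VH^{q-l}\prec H^l-H^l\prec H^l$ by Lemma~\ref{lm:ruzsa}(a). Let $s_V$ be the top left $d\times d$ block of $g_V$. Since $0\in H$, we get $s_VH\prec H$. Thus $\{s_V\mid V\in\DC\}$ is tame. Define $\nu$ as the image of $\mu|_\DC/\mu(\DC)$ under $V\mapsto s_V$.

To check \eqref{eq:coef} and \eqref{eq:det}, take vectors $y_j,y_j'\in\R^d$ for $1\leq j\leq d$. Let $w_j\in(\R^d)^q$ have $y_j$ in the first factor, $y_j'$ in the $(l+1)$-th, and zero elsewhere. For $d<j\leq m$, let $w_j$ be the $j$-th standard basis vector of $\R^n$. The matrix with columns $J_V^{-1}p_Vw_j$ is block triangular, so
\[\abs{\det(p_Vw_1,\dots,p_Vw_m)}=\abs{\det J_V}\,\abs{\det(y_1+s_Vy_1',\dots,y_d+s_Vy_d')}.\]
We make two choices.
\begin{itemize}
\item If $(y_j,y_j')=(-be_j,e_j)$ for all $j$, the last determinant is $\det(s_V-b)$.
\item If $(y_1,y_1')=(-t\xi,e)$, the vectors $y_2,\dots,y_d$ form an orthonormal basis of $\xi^\perp$, and $y_2'=\dots=y_d'=0$, it is $\pm(\langle\xi,s_Ve\rangle-t)$.
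\end{itemize}
In both cases an orthogonal projection sends $(w_j)$ to an orthonormal family, so $\norm{w_1\wedge\dots\wedge w_m}\geq1$. Since $\abs{\det J_V}\lesssim1$ and $\mu(\DC)\gtrsim1$, the estimates \eqref{eq:det} and \eqref{eq:coef} follow from \eqref{eq:ncp}.
\end{proof}

\end{document}
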